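\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{How Loudly Can a SQUID Talk to an Atom?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest magnetic dipole coupling that a static superconducting
circuit can have to an atom a distance $d$ above it, and we design a circuit
that comes close. The limit holds for any layout and any number of Josephson
junctions. The circuit enters it only through the junction plasma frequency.
For $^{87}$Rb at $d=5~\mu$m, no junction-free resonator exceeds 298~Hz per
atom, and a single-turn flux qubit with the usual 0.5~$\mu$A current does not
exceed 440~Hz. A washer-shaped rf SQUID with a 70~GHz junction gives more than
2.3~kHz, at least 77\% of the limit for that junction. A row of atoms on a
nanofiber couples to it at more than 9~kHz, over six times the junction-free
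limit. All results are analytic and hold within quasistatic circuit theory.\\
\\
{\it Hybrid quantum systems, neutral atoms, rf SQUID, sum rules}
\end{abstract}

\maketitle

\section{Introduction}

Superconducting circuits process quantum information quickly, and ground-state
atoms store it for a long time. The direct link between them is the magnetic
dipole interaction, which is weak. Moving the atoms closer helps only up to a
point, because the trapping light must stay off the superconductor. Hoffman
\emph{et al.}~\cite{Hoffman} proposed holding $^{87}$Rb atoms on a tapered
optical fiber 5 to 10~$\mu$m above a chip. They estimated a coupling per atom
of roughly 100~Hz for a SQUID and 34.6~Hz for an LC resonator at 5~$\mu$m.
They also observed that the field of a flux quantum is far larger than that of
a photon, and left open where between these scales the SQUID coupling lies.

Here we answer that question and use the answer to improve the coupling. We
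prove that Josephson junctions can raise the coupling above the best possible
value for a linear resonator by the factor $(1+\omega_p^2/\omega^2)^{1/2}$ and
no more, where $\omega$ is the transition frequency and $\omega_p$ is the
junction plasma frequency. We then give a one-junction qubit that realizes most
of this gain. Its coupling is more than 20 times the SQUID estimate of
Ref.~\cite{Hoffman} and 68 times the resonator value.

Our numerical examples use the clock transition
$|F=1,m_F=0\rangle\leftrightarrow|F=2,m_F=0\rangle$ of $^{87}$Rb. It has
$\omega/2\pi=6.835$~GHz and a transition moment $\mu$ along the quantization
axis, with $\mu/h=14.0$~GHz/T.

Related proposals rely on large ensembles~\cite{Verdu,Hafezi}, with 70~Hz per
atom estimated for a fiber trap~\cite{Hafezi}, and a resonator has been coupled
to ultracold atoms experimentally~\cite{Hattermann}. Low-impedance and
mode-engineered resonators give much larger couplings to spins very close to or
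between the conductors~\cite{Sarabi,Choi,Pscherer}. Our junction-free limit
shows what such designs can do for an atom held above the chip. Flux qubits are
known to offer large current fluctuations~\cite{Marcos,Zhu}, typically 0.3 to
0.5~$\mu$A, and one has been coupled to single donors about 20~nm
away~\cite{Chang}. An estimate of about 10~kHz per atom at 10~$\mu$m is implicit
in Ref.~\cite{Patton}, but we show that the current assumed there is not
available at the hyperfine frequency. Rydberg schemes~\cite{Beck} use an
electric dipole transition between excited states and are outside our scope.

Several of our ingredients are known. Thomas--Reiche--Kuhn sum rules have been
applied to the transmon~\cite{Malekakhlagh}. Minimizing magnetic energy in
Fourier space is a method of coil design~\cite{Turner}, and the factor
$1/(16\pi d^3)$ appears in an electric sum rule for linear media~\cite{Shim}.
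The washer is a standard SQUID geometry~\cite{Jaycox,Clem}. The operating point
we use was proposed by Zorin and Chiarello for its
anharmonicity~\cite{Zorin}, and the unimon uses a similar
cancellation of inductances~\cite{Hyyppa}. To our knowledge, the limit for
arbitrary nonlinear circuits and the design that approaches it are new.

\section{The Interaction and its Limit}

\subsection{Circuit Model and Result}

We use the standard network description~\cite{Vool}, with any finite number of
node fluxes $\Phi=(\Phi_1,\dots,\Phi_m)$:
\begin{align}
H=\tfrac12 Q^TC^{-1}Q+\tfrac12 I^TLI+U(\Phi),\qquad
I=L^{-1}(A\Phi-\Phi_x). \label{eq:H}
\end{align}
Here $Q=-i\hbar\nabla-Q_g$, the capacitance and inductance matrices $C$ and $L$
are positive definite, $A$ is the incidence matrix of the inductive branches,
and $I$ lists their currents. The offset charges $Q_g$ and bias fluxes $\Phi_x$
are arbitrary constants. The circuit may contain islands, so wave functions may
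be periodic along directions in $\ker A$.

The Josephson energy $U$ enters only through a frequency $\omega_p$ for which
the Hessian $U''$ satisfies the matrix inequalities
\begin{align}
-\omega_p^2\,C\le U''(\Phi)\le\omega_p^2\,C\quad\text{for all }\Phi .
\label{eq:wp}
\end{align}
Let $\varphi_0=\hbar/2e$. A tunnel junction with branch flux $a_j^T\Phi$,
critical current $I_{cj}$, and capacitance $C_j$ adds $C_ja_ja_j^T$ to $C$. It
adds $(I_{cj}/\varphi_0)a_ja_j^T$ times a cosine to $U''$.
Equation~(\ref{eq:wp}) therefore holds with
$\omega_p=\max_j(I_{cj}/\varphi_0C_j)^{1/2}$. This plasma frequency is set by the
tunnel barrier and does not depend on junction area. A junction-free circuit
has $\omega_p=0$.

Every conductor, including the leads of junctions and capacitors, is
represented by inductive branches. The field is then
$\bm B(\bm r)=\sum_jI_j\bm B_j(\bm r)$ plus a static part. We assume that all
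currents flow in the half-space $z\le0$, that there is no magnetic material, and
that the fields are quasistatic ($\omega d/c=7\times10^{-4}$ at $d=5~\mu$m).
The matrix $L$ includes kinetic as well as geometric inductance, so for any real
currents $J_j$,
\begin{align}
\frac1{\mu_0}\int\Big|\sum_jJ_j\bm B_j\Big|^2d^3r\le J^TLJ. \label{eq:kin}
\end{align}

The atom sits at $\bm r_0=(0,0,d)$ with its transition moment along a real unit
vector $\bm e$. Let $|0\rangle$ be the circuit ground state and $|n\rangle$ an
eigenstate with excitation energy $\hbar\omega_n$. The coupling is
$\hbar g_n=\mu\langle0|\bm e\cdot\bm B(\bm r_0)|n\rangle$, so the vacuum Rabi
splitting on resonance is $2|g_n|$. We prove below that for every cutoff
$\Omega$,
\begin{align}
\sum_{0<\omega_n\le\Omega}\omega_n|g_n|^2\le
\frac{\mu_0\mu^2}{32\pi\hbar d^3}\,(\Omega^2+\omega_p^2). \label{eq:main}
\end{align}
In particular, a transition at frequency $\omega$ obeys
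\begin{align}
|g|\le g_{\max}=\frac{\mu}{\hbar}\sqrt{\frac{\mu_0\hbar\omega}{32\pi d^3}}\,
\sqrt{1+\frac{\omega_p^2}{\omega^2}} . \label{eq:gmax}
\end{align}
For the clock transition this reads
\begin{align}
\frac{g_{\max}}{2\pi}=298~\text{Hz}\times
\left(\frac{5~\mu\text{m}}{d}\right)^{3/2}\sqrt{1+\frac{\omega_p^2}{\omega^2}} .
\end{align}
The proof first bounds the magnetic energy of the transition and then bounds
the field that this energy can produce at the atom. It uses no harmonic or
two-level approximation.

\subsection{Magnetic Energy of a Transition}

Choose complex numbers $c_n$ with $\sum|c_n|^2=1$ on the levels
$0<\omega_n\le\Omega$. For a Hermitian operator $X$ define
\begin{align}
\{X\}=\mathrm{Re}\sum_nc_n\sqrt{\omega_n}\,\langle0|X|n\rangle .
\end{align}
This is real-linear in $X$ and vanishes on constants. For a real, single-valued
function $F(\Phi)$, the ground-state average of $[F,[H,F]]$ gives the
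Thomas--Reiche--Kuhn sum rule
\begin{align}
\sum_n\omega_n|\langle0|F|n\rangle|^2
=\frac\hbar2\langle0|\nabla F^TC^{-1}\nabla F|0\rangle\equiv S(F).
\end{align}
Since $\langle0|\ddot F|n\rangle=-\omega_n^2\langle0|F|n\rangle$, the
Cauchy--Schwarz inequality gives
\begin{align}
|\{F\}|\le\sqrt{S(F)},\qquad|\{\ddot F\}|\le\Omega^2\sqrt{S(F)} .
\label{eq:cs}
\end{align}

We apply these inequalities to a coordinate adapted to the transition. Let
$J=\{I\}$. The vector $LJ=\{A\Phi\}$ lies in the range of $A$, so $Au=LJ$ has a
real solution $u$. By adding an element of $\ker A$ we make $Cu$ orthogonal to
$\ker A$, which means that $Cu=A^Tw$ for some $w$. The function
\begin{align}
F=u^TC\Phi=w^TA\Phi
\end{align}
is then single valued, even if the circuit has islands. It satisfies
$\{F\}=w^TAu=u^TCu$ and $S(F)=(\hbar/2)\,u^TCu$. The first inequality of
Eq.~(\ref{eq:cs}) now yields
\begin{align}
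u^TCu\le\hbar/2,\qquad S(F)\le\hbar^2/4 . \label{eq:u}
\end{align}

The Heisenberg equations are $\dot F=u^TQ$ and $\ddot F=-u^TA^TI-G$, where
$G=u^T\nabla U$. Applying $\{\cdot\}$ and using $Au=LJ$, we find
\begin{align}
J^TLJ=-\{\ddot F\}-\{G\}. \label{eq:eom}
\end{align}
The first term is at most $\hbar\Omega^2/2$, by Eqs.~(\ref{eq:cs}) and
(\ref{eq:u}). For the second we use the sum rule again, now for the nonlinear
function $G$. Its gradient is $U''u$, and Eq.~(\ref{eq:wp}) says that
$C^{-1/2}U''C^{-1/2}$ has norm at most $\omega_p^2$. Hence
\begin{align}
S(G)=\frac\hbar2\langle0|u^TU''C^{-1}U''u|0\rangle
\le\frac\hbar2\,\omega_p^4\,u^TCu\le\frac{\hbar^2\omega_p^4}{4},
\end{align}
and $|\{G\}|\le\hbar\omega_p^2/2$. With Eq.~(\ref{eq:kin}), the real field
$\bm b=\{\bm B\}$ satisfies
\begin{align}
\frac1{\mu_0}\int|\bm b|^2d^3r\le J^TLJ\le\frac\hbar2(\Omega^2+\omega_p^2).
\label{eq:energy}
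\end{align}

For a single loop with transition current $I_{01}=|\langle0|I|1\rangle|$ at
frequency $\omega$, this becomes
\begin{align}
LI_{01}^2\le\frac{\hbar\omega}{2}\left(1+\frac{\omega_p^2}{\omega^2}\right).
\label{eq:loop}
\end{align}
The first term is the familiar single-photon value, and the second is the most
that junctions can add. Reference~\cite{Patton} assumes 1~mA in a thin ring of
radius 1~$\mu$m, for which $L>1$~pH. At 6.835~GHz this would require
$\omega_p/2\pi>4.5$~THz, far above the 0.7~THz gap frequency of niobium.

\subsection{Smallest Mode Volume}

We Fourier transform $\bm b$ in $x$ and $y$, with wave vector $\bm k$, and write
$\tilde b(\bm k)=b_z(\bm k,z=0)$. The condition $\nabla\cdot\bm b=0$ implies that
the in-plane component obeys $|\bm b_\parallel|\ge|\partial_zb_z|/k$ everywhere,
including inside conductors. Therefore
\begin{align}
\int|\bm b(\bm k,z)|^2dz\ge\int\left(|b_z|^2+\frac{|\partial_zb_z|^2}{k^2}\right)dz
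\ge\frac1k\int\big|\partial_z|b_z|^2\big|\,dz\ge\frac2k|\tilde b(\bm k)|^2 .
\label{eq:trace}
\end{align}
The last step holds because $b_z$ vanishes at both $z\to\pm\infty$. Above the
chip the field is also curl free, so
\begin{align}
\bm e\cdot\bm b(\bm k,d)=(e_z-i\bm e\cdot\hat{\bm k})\,
\tilde b(\bm k)\exp(-kd), \label{eq:above}
\end{align}
and the prefactor has modulus at most one. The Cauchy--Schwarz inequality and
Eq.~(\ref{eq:trace}) give
\begin{align}
|\bm e\cdot\bm b(\bm r_0)|^2\le
\int\frac{d^2k}{(2\pi)^2}\frac k2\exp(-2kd)
\int\frac{d^2k}{(2\pi)^2}\frac2k|\tilde b|^2
\le\frac{1}{16\pi d^3}\int|\bm b|^2d^3r . \label{eq:volume}
\end{align}
No structure below the plane, however many layers it has, can have an effective
mode volume smaller than $16\pi d^3$.

To finish the proof we take $c_n\propto\sqrt{\omega_n}\,g_n^*$, so that
$\mu\,\bm e\cdot\bm b(\bm r_0)=\hbar(\sum\omega_n|g_n|^2)^{1/2}$.
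Equations~(\ref{eq:energy}) and (\ref{eq:volume}) then give Eq.~(\ref{eq:main}).

\subsection{Sharpness}

Equation~(\ref{eq:volume}) is an equality for $\bm e=\hat{\bm z}$ and a current
sheet at $z=0$ with $\tilde b\propto k\exp(-kd)$. This is the current with which
a superconducting plane would screen a dipole at $\bm r_0$.

To saturate Eq.~(\ref{eq:loop}), we close a loop with one junction and bias it at
half a flux quantum. With $\xi=LI/\varphi_0$, $E_L=\varphi_0^2/L$, and
$\beta=LI_c/\varphi_0$, the Hamiltonian is
\begin{align}
H=\frac{Q^2}{2C}+E_L\left[\frac{\xi^2}{2}+\beta(\cos\xi-1)\right],\qquad
C=\frac{\beta}{L\omega_p^2}. \label{eq:squid}
\end{align}
Set $\beta=\omega_p^2/(\omega^2+\omega_p^2)$. The quadratic part is then an
oscillator of frequency $\omega$, and the remainder lies between $0$ and
$E_L\xi^4/24$. The zero-point value of $\xi^2$ is proportional to $L$, so the
remainder vanishes as $L\to0$. In that limit
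$LI_{01}^2\to\hbar/(2\omega LC)$, which equals the right side of
Eq.~(\ref{eq:loop}).

An ideal transformer lowers $L$ without changing the shape of the field. Within
the model the two equalities can thus be approached together, and
Eq.~(\ref{eq:gmax}) cannot be improved. Physically, the junction acts as a
negative inductance. The energy in the field can far exceed $\hbar\omega$
because the Josephson energy cancels nearly all of it.

\section{The Superconducting Washer}

We now give a circuit that needs no transformer and no limit $L\to0$.

\subsection{Field Profile}

Consider a wide, thin superconducting film at $z=0$ with a circular hole of
radius $a$. The junction bridges a radial slit whose edges overlap, so that
little flux passes through the slit. We model the film as infinite and perfectly
screening. The field of a flux $\Psi$ through the hole is the classical aperture
solution,
\begin{align}
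b_z(\bm k,z)=\Psi\,\frac{\sin ka}{ka}\exp(-k|z|).
\end{align}
Its normal component vanishes on the film and its tangential component vanishes
in the hole. Equation~(\ref{eq:trace}) is an equality for this field and gives
$\int|\bm b|^2d^3r=\Psi^2/2a$. The geometric inductance is therefore
$L_g=2\mu_0a$. At height $d$ and distance $x$ from the axis,
\begin{align}
b_z=\frac{\Psi}{2\pi a}\,\mathrm{Im}\frac{1}{\sqrt{x^2+(d-ia)^2}},
\label{eq:profile}
\end{align}
which equals $\Psi/[2\pi(a^2+d^2)]$ on the axis. The effective mode volume is
\begin{align}
V_w=\frac{\int|\bm b|^2d^3r}{b_z(\bm r_0)^2}=\frac{2\pi^2(a^2+d^2)^2}{a}.
\end{align}
It is smallest at $a=d/\sqrt3$, where $16\pi d^3/V_w=3\sqrt3/(2\pi)=0.827$. A
plain washer thus delivers 91\% of the largest possible field.

For $d=5~\mu$m we take $a=3~\mu$m, which gives $L_g=7.54$~pH and
$16\pi d^3/V_w=0.826$. We represent the slit, the junction leads, and the kinetic
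inductance by a stray series inductance that produces no field at the atom. As a
design allowance we set it to 2.46~pH, for a total $L=10$~pH.

\subsection{Biasing Scheme}

We operate at $\beta=1$ in Eq.~(\ref{eq:squid}), where the potential is nearly
quartic~\cite{Zorin}. Put $\xi=\ell q$ with $\ell^6=12(\hbar\omega_p/E_L)^2$.
Then $H=(E_L\ell^4/24)\,\mathcal H$, where
\begin{align}
\mathcal H=p^2+v(q),\qquad p=-i\frac{d}{dq},\qquad
v(q)=\frac{24}{\ell^4}\left(\frac{\ell^2q^2}{2}+\cos\ell q-1\right).
\end{align}
We bound the eigenvalues $\epsilon_n$ of $\mathcal H$ in terms of the tabulated
eigenvalues of $p^2+q^4$~\cite{Quartic},
\begin{align}
\lambda_0=1.060362,\quad\lambda_1=3.799673,\quad
\lambda_2=7.455698,\quad\lambda_3=11.644746 .
\end{align}
With $\theta=\ell^2/12$, the result is
\begin{align}
0.976\,\lambda_n\le\epsilon_n\le\lambda_n
\qquad(n\le3,\ \theta\le0.006). \label{eq:levels}
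\end{align}

To prove it we start from
\begin{align}
\frac{q^4}{1+\theta q^2}\le v\le q^4,\qquad v''\le12q^2 . \label{eq:v}
\end{align}
The two upper bounds are Taylor inequalities for the cosine. The lower bound
follows from $\xi^2/2+\cos\xi-1\ge\xi^4/24-\xi^6/720$ when $\xi^2\le18$, and from
$\cos\xi\ge-1$ when $\xi^2\ge6$. Since $v\le q^4$, we have
$\epsilon_n\le\lambda_n$.

For the other direction, let $\psi$ be any normalized state in the span of the
lowest $n+1$ eigenstates of $\mathcal H$, and let $Y^2=\langle q^4\rangle$ in
that state. The identity $p^2v+vp^2=2pvp-v''$ gives
\begin{align}
\|v\psi\|^2\le\|\mathcal H\psi\|^2+\langle v''\rangle\le\lambda_n^2+12Y .
\end{align}
Equation~(\ref{eq:v}) implies $q^4-v\le\theta q^2v$, and so
\begin{align}
\langle q^4-v\rangle\le R(Y)\equiv\theta Y\sqrt{\lambda_n^2+12Y},
\qquad Y^2\le\lambda_n+R(Y).
\end{align}
At $Y^2=1.024\lambda_n$, the ratio $R/(\theta\lambda_n)$ equals 3.63, 3.20, 3.49,
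and 3.95 for $n=0,1,2,3$. Thus $R<0.024\lambda_n$ there, and the second
inequality fails. It also fails for all larger $Y$, because
$[\lambda_n+R(Y)]/Y^2$ is decreasing. Hence $Y^2<1.024\lambda_n$ and
$\langle q^4-v\rangle<0.024\lambda_n$ throughout the span. The min--max principle
gives $\lambda_n\le\epsilon_n+0.024\lambda_n$, which proves
Eq.~(\ref{eq:levels}).

Next we bound the matrix element. Let $\Delta_n=\epsilon_n-\epsilon_0$ and
$f_n=\Delta_n|\langle0|q|n\rangle|^2$, which vanishes for even $n$. From
$[\mathcal H,q]=-2ip$ we have $\sum f_n=1$ and
$\sum f_n\Delta_n=4\langle p^2\rangle$, with averages now taken in the ground
state. The potential satisfies $qv'\le4v$. This is equivalent to
$\xi^2+\xi\sin\xi+4\cos\xi-4\ge0$, which follows by integrating the
Cusa--Huygens inequality $3\sin\xi\le\xi(2+\cos\xi)$, valid for $\xi\ge0$. The
virial theorem $2\langle p^2\rangle=\langle qv'\rangle$ then gives
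$\langle p^2\rangle\le2\epsilon_0/3$. Consequently
$f_1\Delta_1+(1-f_1)\Delta_3\le8\epsilon_0/3$. Using Eq.~(\ref{eq:levels}),
\begin{align}
f_1\ge\frac{\epsilon_3-11\epsilon_0/3}{\epsilon_3-\epsilon_1}\ge0.976,
\qquad2.648\le\Delta_1\le2.765 . \label{eq:f}
\end{align}

Resonance with the atom requires $\ell^4\Delta_1=24\hbar\omega/E_L$. The left side
is continuous in $\ell$, tends to zero as $\ell\to0$, and exceeds 0.0137 at
$\theta=0.006$. A solution with $\theta\le0.006$ therefore exists for every
$L\le13.6$~pH. It fixes the junction and the transition current:
\begin{align}
\hbar\omega_p=\frac{E_L\ell^3}{\sqrt{12}},\qquad
I_{01}=\frac{\varphi_0\ell}{L}\sqrt{\frac{f_1}{\Delta_1}},\qquad
LI_{01}^2=f_1\frac{\hbar\omega_p^2}{2\omega}. \label{eq:design}
\end{align}

\subsection{Coupling Performance}

For $L=10$~pH we have $E_L/h=16.35$~THz and $I_c=\varphi_0/L=32.9~\mu$A.
Equations~(\ref{eq:f}) and (\ref{eq:design}) give $0.2454\le\ell\le0.2482$, a
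plasma frequency between 69.7 and 72.1~GHz, and $I_{01}\ge4.79~\mu$A. The
capacitance is about 0.5~pF. For a typical specific capacitance of
50~fF/$\mu$m$^2$, this is a 10~$\mu$m$^2$ junction with a critical current density
near 320~A/cm$^2$. By Eq.~(\ref{eq:levels}) the second transition lies more than
1.7~GHz above the first, so the circuit can serve as a qubit.

With $\Psi=L_gI_{01}$ and $\bm e=\hat{\bm z}$, the coupling is
\begin{align}
\frac{g}{2\pi}=\frac\mu h\,\frac{\mu_0aI_{01}}{\pi(a^2+d^2)}\ge2.36~\text{kHz}.
\label{eq:g}
\end{align}
Its ratio to the limit follows from Eq.~(\ref{eq:design}):
\begin{align}
\frac{g^2}{g_{\max}^2}=f_1\,\frac{\omega_p^2}{\omega^2+\omega_p^2}\,
\frac{L_g}{L}\,\frac{16\pi d^3}{V_w}
\ge0.976\times0.990\times0.753\times0.826>0.60 .
\end{align}
Thus $g>0.77\,g_{\max}$, and no circuit in our model with junctions of this
plasma frequency can improve on the washer by more than 30\%. Without stray
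inductance the same formulas give $g/2\pi\ge2.9$~kHz and $g>0.89\,g_{\max}$. If the
atom is raised to 10~$\mu$m, the 10~pH device still gives more than 730~Hz. At that
height the junction-free limit is 105~Hz, and Ref.~\cite{Hoffman} expected about
10~Hz.

For comparison, consider a conventional flux qubit with one planar turn of any
shape and transition current $I_p$. Its normal field at the atom is
$(\mu_0I_p/4\pi)\int(2d^2-r^2)(r^2+d^2)^{-5/2}d^2r$, integrated over the enclosed
area. The integrand is positive on the disk $r<\sqrt2\,d$ and integrates to zero
over the plane, so the field is at most $\mu_0I_p/(3\sqrt3\,d)$. For an in-plane
component the best region is a half-plane, which gives $\mu_0I_p/(2\pi d)$. The
total field is therefore below $\mu_0I_p/(4d)$. Table~\ref{tab} collects the
results.

\begin{table}[h]
\caption{Coupling per atom at $d=5~\mu$m. The SQUID value of
Ref.~\cite{Hoffman} is an estimate for a field confined within 5~$\mu$m of the
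loop.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lr}
Circuit & $g/2\pi$ (Hz)\\ \hline
LC resonator of Ref.~\cite{Hoffman} & 34.6\\
SQUID of Ref.~\cite{Hoffman} & $\sim100$\\
Washer closed by a capacitor, $L=10$~pH & 235\\
Any junction-free circuit & $\le298$\\
Any single-turn planar flux qubit with $I_p\le0.5~\mu$A & $\le440$\\
Washer SQUID, $L=10$~pH & $\ge2360$\\
Any circuit with $\omega_p/2\pi\le72.1$~GHz & $\le3160$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The Atoms on the Fiber}

\subsection{Limit on the Collective Coupling}

A fiber trap places atoms along the line $y=0$, $z=d$. Their spacing is much
smaller than $d$, so we describe them by a uniform density $\rho$. The collective
coupling is $g_N^2=\rho\int|g(x)|^2dx$.

We apply the Cauchy--Schwarz inequality to Eq.~(\ref{eq:above}) at fixed $k_x$.
The weight that appears is
\begin{align}
\int\frac{dk_y}{2\pi}\frac k2\exp(-2kd)
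=\frac{s^2K_0(s)+sK_1(s)}{8\pi d^2},\qquad s=2|k_x|d,
\end{align}
where $K_0$ and $K_1$ are modified Bessel functions. The numerator has derivative
$s(K_0-sK_1)$, and its maximum, near $s=0.595$, is just below 1.062. Parseval's
theorem and Eq.~(\ref{eq:trace}) give
\begin{align}
\int|\bm e\cdot\bm b(x,0,d)|^2dx\le\frac{1.062}{8\pi d^2}\int|\bm b|^2d^3r .
\end{align}
Suppose that the transition field has the same phase everywhere, as it does when
the wave functions are real. Equation~(\ref{eq:energy}) then gives
\begin{align}
g_N^2\le1.062\,\frac{\rho\,\mu_0\mu^2\omega}{16\pi\hbar d^2}
\left(1+\frac{\omega_p^2}{\omega^2}\right). \label{eq:line}
\end{align}
For a general field we treat the real and imaginary parts separately, which at
most doubles the right side.

The length of the row does not appear in Eq.~(\ref{eq:line}). A longer inductor
reaches more atoms but spreads the same energy among them. For one atom per
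500~nm~\cite{Hafezi} and $d=5~\mu$m, a standing-wave mode of a junction-free
circuit has $g_N/2\pi\le1.38$~kHz, however many atoms are used. The parameters of
Ref.~\cite{Hafezi}, 8000 atoms at 70~Hz, correspond to 6.3~kHz. With our
transition moment and definition of $g$, that value would require a height of
about 1.1~$\mu$m or less.

\subsection{Collective Coupling to the Washer}

We now run the fiber over the center of the washer. Put
$\zeta=[x^2+(d-ia)^2]^{-1/2}$ and $D^2=a^2+d^2$. Then
$2(\mathrm{Im}\,\zeta)^2=|\zeta|^2-\mathrm{Re}\,\zeta^2$, with
\begin{align}
\int\mathrm{Re}\,\zeta^2\,dx=\frac{\pi d}{D^2},\qquad
\int|\zeta|^2dx=\frac{\pi}{M(d-ia,\,d+ia)}=\frac{\pi}{M(d,D)} .
\end{align}
The second formula is Gauss's integral for the arithmetic--geometric mean $M$.
Equation~(\ref{eq:profile}) gives $g_N^2=\rho\,x_{\rm eff}\,g^2$, where $g$ is the
on-axis coupling and
\begin{align}
x_{\rm eff}=\frac{\pi D^4}{2a^2}\left[\frac{1}{M(d,D)}-\frac{d}{D^2}\right]
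=7.64~\mu\text{m}.
\end{align}
Here we used $M(d,D)=5.4075~\mu$m. At $\rho=2~\mu\text{m}^{-1}$ the effective atom
number is 15.3, and Eq.~(\ref{eq:g}) gives
\begin{align}
g_N/2\pi\ge9.2~\text{kHz}.
\end{align}
A few tens of atoms above the washer thus couple more than six times as strongly
as an arbitrarily long row above any standing-wave linear resonator.

\section{Open Questions}

We have not established the coherence of the washer qubit, and we do not claim
strong coupling to a single atom. A larger transition current also couples more
strongly to flux noise. If we describe relaxation by effective inductive and
capacitive loss tangents $\delta_L$ and $\delta_C$, the golden rule gives
$\Gamma=(2LI_{01}^2/\hbar)(\delta_L+\omega^2LC\,\delta_C)$ at zero temperature.
For the 10~pH washer,
\begin{align}
\frac{g^2}{\Gamma}=\frac{\mu_0\mu^2}{2\hbar V_w}\,
\frac{L_g/L}{\delta_L+\omega^2LC\,\delta_C}
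=\frac{5.1\times10^{-5}~\text{s}^{-1}}{\delta_L+\omega^2LC\,\delta_C}.
\end{align}
The factor $\omega^2LC$ is 1 when a capacitor closes the washer and below $1/100$
when the junction does. At equal loss tangents the junction therefore improves
$g^2/\Gamma$ a hundredfold if dielectric loss dominates, and leaves it unchanged
if inductive loss dominates. Reference~\cite{Hafezi} assumes a total loss tangent
of $10^{-6}$ and an atomic decoherence rate $\gamma=20~\text{s}^{-1}$. Under those
assumptions the single-atom cooperativity $g^2/(\Gamma\gamma)$ would range from
2.5 to about 260, compared with 0.2 in that work. Whether a 10~$\mu$m$^2$
junction near a lit fiber can have such low loss must be measured.

Dephasing is a separate concern. The frequency is insensitive to the bias flux
to first order, but it depends strongly on $\beta$~\cite{Zorin}. As an order of
magnitude, $|\partial\omega/\partial\beta|\sim E_L\ell^2/(4\hbar)$, so a change of
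one part per million shifts the qubit by a few hundred kHz. Tuning will need a
split junction or an adjustable inductance, and the stray inductance must be
determined for an actual layout. If the quantization field has to lie in the
plane of the film, the transition $|1,1\rangle\leftrightarrow|2,2\rangle$ can be
used, at the cost of a factor $\sqrt3/2$ in $g$.

Equation~(\ref{eq:main}) also shows where further gains must come from. They
require a higher plasma frequency, a smaller distance, or a departure from our
assumptions, such as conductors that surround the atoms, magnetic materials, or
driven circuits~\cite{Shani}. We do not know how closely the limit can be
approached at much higher $\omega_p$ when the stray inductance is fixed.

\section{Conclusion}

The magnetic coupling between an atom and a static superconducting circuit below
it has a sharp limit, Eq.~(\ref{eq:gmax}), in which the circuit appears only
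through the distance and the junction plasma frequency. A one-junction washer
reaches at least 77\% of this limit after an allowance for stray inductance. It
couples to one $^{87}$Rb atom at 5~$\mu$m at more than 2.3~kHz. This is nearly eight
times the limit for junction-free resonators and more than five times the limit
for single-turn flux qubits with conventional currents.

\end{document}
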